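\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\zb}{\overline{0}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title[The $m$-cluster categories of type $D_n$]
{A short proof of the geometric description of the $m$-cluster
categories of type $D_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baur and Marsh described the $m$-cluster category of type $D_n$ by
tagged arcs in a punctured polygon with $nm-m+1$ vertices. We prove
their theorem by means of a single explicit map from $\Z D_n$ to the
quiver of arcs, with no powers of translation quivers and no
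distinction of cases according to parity. The same map then gives their
decomposition of the restricted $m$th power.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a field $k$ and integers $n\geq 3$ and $m\geq 1$, and put
$N=(n-1)m+1$. For a quiver $Q$ of type $D_n$, write $S$ and $\tau$ for
the shift and the Auslander-Reiten translate of $D^b(kQ)$. We are
concerned with the \emph{$m$-cluster category}
\[
\C^m_{D_n}=D^b(kQ)/S^m\tau^{-1},
\]
an orbit category in the sense of Keller~\cite{keller}. For $m=1$ it is
the cluster category of~\cite{bmrrt}.

Polygon models for such categories go back to Caldero, Chapoton and
Schiffler~\cite{ccs}, in type $A$ with $m=1$. Type $A$ with arbitrary
$m$ is treated in~\cite{bmA}, and type $D$ with $m=1$ is due to
Schiffler~\cite{schiffler}. Baur and Marsh~\cite[Theorem 3.6]{bmD}
proved that the tagged $m$-arcs of a punctured $N$-gon form a
translation quiver $\Gamma_\odot$ isomorphic to the Auslander-Reiten
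quiver of $\C^m_{D_n}$. Recent applications~\cite{bhh,chang} quote this
theorem from~\cite{bmD}, and we know of no other proof for general $m$.

That proof passes through the larger category $\C^1_{D_N}$. It first
identifies the Auslander-Reiten quiver of $\C^m_{D_n}$ with a component
of the restricted $m$th power of that of $\C^1_{D_N}$. This step uses a
map defined by integer parts, a description of the sectional paths, and
three parity cases, two of which split into three again. A second
isomorphism then matches the component with $\Gamma_\odot$.

We dispense with the intermediate quiver. If $\phi$ denotes the symmetry
of the fork of $D_n$, then the map
\[
(t,v)\longmapsto [tm,\phi^{tm}v]
\]
sends $\Z D_n$ onto $\Gamma_\odot$, where $[i,v]$ is the arc of type $v$
starting at the vertex $i$ of the polygon. Its fibres are the orbits of
$S^m\tau^{-1}$ because $m(m-1)$ is even. The complete argument consists
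of Lemma~\ref{le:cover}, Proposition~\ref{pr:AR} and
Lemma~\ref{le:arcs}. The equivalence with the mesh category is used
without proof in~\cite{bmD}, so we supply a proof in
Corollary~\ref{co:equiv}. In Section~\ref{se:power} we obtain the
theorems of~\cite{bmD} on powers from Lemma~\ref{le:cover} as well.

The idea of covering a quiver of arcs by $\Z D_n$, starting from the fan
of arcs at one vertex, is Schiffler's~\cite{schiffler}; Gubitosi
adapted his model to repetitive cluster categories~\cite{gubitosi}.
Multiplication of the coordinates by $m$ already occurs in~\cite{bmD}.
Indeed, up to a rotation, our bijection is the composite of the two
constructed there, in which the integer parts cancel. What is new is
the direct proof, and the reduction of the power of a translation quiver
to the power of a Dynkin quiver.

\section{Notation and Definitions}\label{se:notation}

For $r\geq 3$, let $Q_r$ be the quiver of type $D_r$ with vertices
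$0,\zb,1,\dots,r-2$ and arrows
\[
r-2\to\dots\to 2\to 1\to 0,\qquad 1\to\zb .
\]
The \emph{height} of a vertex is $|v|=v$ for $v\neq\zb$, and $|\zb|=0$.
Thus there is an arrow $u\to v$ exactly when $|u|=|v|+1$. The
automorphism $\phi$ of $Q_r$ exchanges $0$ and $\zb$ and fixes the other
vertices. It fixes the source of every arrow.

Our quivers have no multiple arrows. A \emph{stable translation quiver}
is a quiver $\Gamma$ with a permutation $\tau$ of its vertices such that
there is an arrow $y\to z$ if and only if there is an arrow
$\tau z\to y$. Its \emph{mesh category} $k(\Gamma)$ is the $k$-linear
path category modulo one relation for each vertex $z$: the sum of all
paths $\tau z\to y\to z$ is zero.

For a finite acyclic quiver $R$, the stable translation quiver $\Z R$
has vertices $(t,v)$, with $t\in\Z$ and $v$ a vertex of $R$. Its arrows
and translation are
\[
(t,u)\to(t,v)\to(t+1,u)\quad\text{for each arrow $u\to v$ of $R$},
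\qquad \tau(t,v)=(t-1,v).
\]
Automorphisms of $R$ act on $\Z R$ through the second coordinate.

We use three standard facts, in which $R$ is a Dynkin quiver. They are
also the starting point of~\cite{bmD}.

\begin{itemize}
\item[(F1)] The Auslander-Reiten quiver of $D^b(kR)$ is $\Z R$, and the
corresponding labelling of the indecomposable objects extends to an
equivalence from $k(\Z R)$ to the category of indecomposables. See
\cite[I.5.6]{happel}, and \cite[\S2.1]{ks} for the statement over an
arbitrary field.
\item[(F2)] The shift acts on the vertices of $\Z Q_r$ as
$\tau^{-(r-1)}\phi^r$. See \cite[6.5]{gabriel} or
\cite[Lemma 1.2]{schiffler}.
\item[(F3)] If $F$ is $S^m\tau^{-1}$ or a non-zero power of $\tau$, then
$D^b(kR)/F$ is Krull-Schmidt and has almost split triangles, and its
Auslander-Reiten quiver is $\Z R/\langle F\rangle$. See
\cite[1.2, 1.3]{bmrrt}.
\end{itemize}

\section{The $m$-cluster category of type $D_n$ in polygon coordinates}
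\label{se:coordinates}

Let $R$ be a finite acyclic quiver with an automorphism $\phi$ which
satisfies $\phi^2=1$ and fixes the source of every arrow. The main
theorem needs only $R=Q_n$; other choices occur in
Section~\ref{se:power}.

\begin{definition}
The quiver $W_m(R)$ has vertices $[i,v]$, with $i\in\Z_N$ and $v$ a
vertex of $R$, and arrows
\[
[i,u]\to[i,v]\to[i+m,u]\quad\text{for each $i$ and each arrow
$u\to v$ of $R$}.
\]
We equip it with the permutation $\tau[i,v]=[i-m,\phi^mv]$.
\end{definition}

\begin{lemma}\label{le:cover}
Let $g=\tau^{-N}\phi^{Nm}$. The map
\[
\pi(t,v)=[tm,\phi^{tm}v]
\]
induces an isomorphism of quivers $\Z R/\langle g\rangle\to W_m(R)$
commuting with $\tau$. In particular, $W_m(R)$ is a stable translation
quiver.
\end{lemma}

\begin{proof}
Since $\phi^2=1$, we have $\pi\tau=\tau\pi$ and $\pi g=\pi$. If $u\to v$
is an arrow of $R$, then $\phi u=u$, so $\pi$ takes the two arrows
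$(t,u)\to(t,v)\to(t+1,u)$ to
\[
[tm,u]\to[tm,\phi^{tm}v]\to[tm+m,u].
\]
These are the two arrows of $W_m(R)$ belonging to $i=tm$ and the arrow
$\phi^{tm}(u\to v)$.

The vertices and pairs of arrows with $0\leq t<N$ represent each
$g$-orbit once. As $t$ runs through this range, $tm$ runs through $\Z_N$
once, because $N=(n-1)m+1$ is coprime to $m$. For each $t$, the
automorphism $\phi^{tm}$ permutes the vertices and the arrows of $R$.
Hence the induced map is bijective on vertices and on arrows.
\end{proof}

\begin{prop}\label{pr:AR}
The functor $S^m\tau^{-1}$ acts on the vertices of $\Z Q_n$ as $g$.
Consequently the Auslander-Reiten quiver of $\C^m_{D_n}$ is isomorphic
to $W_m(Q_n)$.
\end{prop}

\begin{proof}
By (F2) the functor acts as $\tau^{-N}\phi^{nm}$. This equals $g$, since
\[
Nm-nm=(n-1)\,m(m-1)
\]
is even. Now apply (F3) and Lemma~\ref{le:cover}.
\end{proof}

\section{Geometric realisation}\label{se:geometry}

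We recall the model of~\cite[\S3]{bmD}. Take a regular $N$-gon with a
puncture at its centre, and label its vertices clockwise by $\Z_N$. Let
$B_{ij}$ be the clockwise boundary path from $i$ to $j$, a full circuit
if $i=j$, and let $\ell\in\{1,\dots,N\}$ be its number of edges. For
$\ell\geq2$, the \emph{arc} $D_{ij}$ is the curve from $i$ to $j$ through
the interior which is homotopic to $B_{ij}$ in the punctured polygon. We
call $\ell$ its \emph{span}. Each loop $D_{ii}$ comes in two tagged
versions, $D_{ii}^+$ and $D_{ii}^-$.

An arc cuts the polygon into an unpunctured region with $\ell+1$ sides
and a punctured region with $N-\ell+1$ sides. It is an \emph{$m$-arc} if
these numbers are congruent modulo $m$ to $2$ and $1$ respectively. As
$N\equiv1\pmod m$, both conditions say that $\ell\equiv1\pmod m$.

An \emph{$m$-move} takes an $m$-arc to an $m$-arc by sliding one
end-point $m$ steps clockwise, so as to sweep out an unpunctured,
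possibly degenerate, $(m+2)$-gon. Thus the $m$-moves are
\begin{itemize}
\item[(i)] $D_{ij}\to D_{i,j+m}$, which raises the span by $m$, and
\item[(ii)] $D_{ij}\to D_{i+m,j}$, which lowers the span by $m$,
\end{itemize}
whenever the new span lies in $\{2,\dots,N\}$. A loop at either end of a
move may have either tag. (The moves involving a loop are listed
separately in~\cite[Definition 3.3]{bmD}.)

\begin{definition}
The quiver $\Gamma_\odot$ has the tagged $m$-arcs as vertices and the
$m$-moves as arrows. The map $\tau_m$ sends $D_{ij}$ to $D_{i-m,j-m}$,
and changes the tag of a loop if and only if $m$ is odd.
\end{definition}

\begin{lemma}\label{le:arcs}
The labelling
\[
[i,0]=D_{ii}^+,\qquad [i,\zb]=D_{ii}^-,\qquad
[i,v]=D_{i,i-vm}\quad(1\leq v\leq n-2)
\]
identifies $(\Gamma_\odot,\tau_m)$ with $(W_m(Q_n),\tau)$.
\end{lemma}

\begin{proof}
The arc $[i,v]$ has span $N-|v|m$. The spans of $m$-arcs are
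$N,N-m,\dots,N-(n-2)m$, so each tagged $m$-arc receives exactly one
label. A move (i) keeps $i$ and lowers the height by one. A move (ii)
adds $m$ to $i$ and raises the height by one. These are precisely the
arrows of $W_m(Q_n)$. Finally, $\phi$ acts on the labels by changing the
tag, so $\tau_m[i,v]=[i-m,\phi^mv]$.
\end{proof}

Proposition~\ref{pr:AR} and Lemma~\ref{le:arcs} together prove the main
theorem.

\begin{theorem}[{\cite[Theorem 3.6]{bmD}}]\label{th:main}
The pair $(\Gamma_\odot,\tau_m)$ is a stable translation quiver, and it
is isomorphic to the Auslander-Reiten quiver of $\C^m_{D_n}$.
\end{theorem}

\begin{example}
Both $(n,m)=(4,2)$ and $(n,m)=(3,3)$ give a heptagon. In the first case
$g=\tau^{-7}$, and $\pi$ maps the $t$th copy of $Q_4$ to the fan
\[
D_{2t,2t+3}\to D_{2t,2t+5}\to D_{2t,2t}^{\pm}.
\]
In the second case $g=\tau^{-7}\phi$, and $\pi(t,0)$ is the loop at $3t$
with tag $(-1)^t$. All $14$ tagged loops then lie in one $\tau_m$-orbit.
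\end{example}

To pass from quivers to categories, we need to know that the action of
$S^m\tau^{-1}$ on objects determines it as a functor. The following
rescaling lemma is of a well-known kind (compare~\cite{my}). Put
$\M=k(\Z Q_n)$.

\begin{lemma}\label{le:rescale}
A $k$-linear automorphism $E$ of $\M$ which fixes all objects is
isomorphic to the identity.
\end{lemma}

\begin{proof}
The function $2t-|v|$ increases by one along each arrow of $\Z Q_n$, so
paths with the same end-points have the same length. Hence $E$
multiplies each arrow $\alpha$ by a scalar $\lambda_\alpha\neq0$. For
the same reason, the mesh relation is, up to a scalar, the only linear
relation among the paths
$\tau z\xrightarrow{\alpha}y\xrightarrow{\beta}z$. Since $E$ preserves
it, the product $\lambda_\alpha\lambda_\beta$ depends only on $z$; call
it $\lambda_z$.

As $Q_n$ is a tree, we can choose scalars $b_x\neq0$ on $\{0\}\times Q_n$
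such that
\begin{equation}\label{eq:b}
\lambda_\alpha=b_y/b_x
\end{equation}
for all arrows $\alpha\colon x\to y$ of this copy of $Q_n$. Extend $b$
to $\Z Q_n$ by the rule $b_z=\lambda_zb_{\tau z}$. For a path
$\tau z\xrightarrow{\alpha}y\xrightarrow{\beta}z$ we then have
$\lambda_\alpha\lambda_\beta=(b_y/b_{\tau z})(b_z/b_y)$, so \eqref{eq:b}
holds for $\alpha$ if and only if it holds for $\beta$. It therefore
propagates along each path
$\cdots\to(0,u)\to(0,v)\to(1,u)\to(1,v)\to\cdots$, and so holds for all
arrows. Thus $b$ is an isomorphism from the identity to $E$.
\end{proof}

\begin{cor}\label{co:equiv}
The category $\C^m_{D_n}$ is $k$-linearly equivalent to the additive
hull of the category $k(\Gamma_\odot)$ of tagged $m$-arcs.
\end{cor}

\begin{proof}
By (F1), $D^b(kQ_n)$ is equivalent to the additive hull of $\M$, and
$S^m\tau^{-1}$ corresponds to an automorphism $F$ of $\M$. The quiver
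automorphism $g$ also acts on $\M$, and $g^{-1}F$ fixes all objects by
Proposition~\ref{pr:AR}. So $F\cong g$ by Lemma~\ref{le:rescale}.
Isomorphic automorphisms have equivalent orbit categories, hence
$\C^m_{D_n}$ is equivalent to the additive hull of $\M/g$.

The remaining step is the usual covering argument (compare~\cite{bg}).
The group $\langle g\rangle$ acts freely on $\Z Q_n$ with quotient
$\Gamma_\odot$. So a path from $\pi x$ to $\pi y$ has a unique lift
starting at $x$, and the lift ends at $g^py$ for a unique $p\in\Z$. Mesh
relations lift to mesh relations. Therefore $\pi$ induces isomorphisms
\[
\bigoplus_{p\in\Z}\M(x,g^py)\longrightarrow
k(\Gamma_\odot)(\pi x,\pi y)
\]
compatible with composition. As $\pi$ is surjective, they give an
equivalence $\M/g\to k(\Gamma_\odot)$.
\end{proof}

\section{The components of the restricted $m$th power}\label{se:power}

Nothing above depends on this section, in which we recover the results
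of~\cite{bmD} on powers. Replacing $(n,m)$ by $(N,1)$ leaves $N$
unchanged. So, by Proposition~\ref{pr:AR}, the Auslander-Reiten quiver
of $\C^1_{D_N}$ is $\Gamma=W_1(Q_N)$. The height of its vertex $[i,v]$
is defined to be $|v|$.

A path $x_0\to\dots\to x_m$ in $\Gamma$ is \emph{sectional} if
$x_{s-1}\neq\tau x_{s+1}$ for $0<s<m$. It is \emph{restricted} if, in
addition, $x_{s-1}$ and $x_{s+1}$ never both have height zero. (This
is~\cite[Definition 1.1]{bmD}, with the coordinates there read in the
cover $\Z Q_N$.) The \emph{$m$th power} $\Gamma^m$ has the vertices of
$\Gamma$, the sectional paths of length $m$ as arrows, and translation
$\tau^m$. Keeping only the restricted paths gives the \emph{restricted
$m$th power} $\mu_m(\Gamma)$.

Let $Q_N^{(m)}$ be the quiver on the vertices of $Q_N$ with an arrow
$u\to v$ whenever $|u|=|v|+m$. Again $\phi$ is an automorphism fixing
the source of every arrow.

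\begin{lemma}\label{le:power}
We have $\mu_m(\Gamma)=W_m(Q_N^{(m)})$. If $m\neq2$, then
$\mu_m(\Gamma)=\Gamma^m$.
\end{lemma}

\begin{proof}
An arrow of $\Gamma$ either keeps $i$ and lowers the height by one, or
adds one to $i$ and raises the height by one. A path $x\to y\to z$ with
one arrow of each kind has $x=[i,u]$ and $z=[i+1,u']$, where $|u|=|u'|$.
Then $x=\tau z$, or both vertices have height zero. If the two arrows
are of the same kind, the heights of $x$ and $z$ differ and neither of
these things happens.

The restricted paths are therefore those of monotone height. In length
$m$ there is one from $[i,u]$ to $[i,v]$ and one from $[i,v]$ to
$[i+m,u]$ whenever $|u|=|v|+m$, and there are no others. Since
$\tau^m[i,v]=[i-m,\phi^mv]$, the first claim follows.

A sectional path which is not restricted has consecutive heights
$0,1,0$. If it had a further arrow, it would have consecutive heights
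$1,0,1$ and would not be sectional. So its length is $2$.
\end{proof}

\begin{theorem}[{\cite[Theorems 2.6 and 5.2]{bmD}}]
The stable translation quiver $\mu_m(\Gamma)$ has exactly $m$ connected
components. One is isomorphic to the Auslander-Reiten quiver of
$\C^m_{D_n}$. Each of the others is isomorphic to that of
$D^b(kA_{n-1})/\tau^N$.
\end{theorem}

\begin{proof}
The heights in $Q_N$ are $0,1,\dots,(n-1)m-1$. Sorting the vertices by
height modulo $m$ splits $Q_N^{(m)}$ into a copy of $Q_n$, with its
usual $\phi$, and $m-1$ linearly oriented quivers $A_{n-1}$, on which
$\phi$ is trivial. By Lemma~\ref{le:power}, $\mu_m(\Gamma)$ is the
disjoint union of $W_m(Q_n)$ and $m-1$ copies of $W_m(A_{n-1})$. By
Lemma~\ref{le:cover}, these are $\Z Q_n/\langle g\rangle$ and
$\Z A_{n-1}/\langle\tau^N\rangle$, which are connected since $n\geq3$.
Proposition~\ref{pr:AR} and (F3) identify them as claimed.
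\end{proof}

Together with Corollary~\ref{co:equiv}, this shows that $\C^m_{D_n}$ is
equivalent to the additive hull of the mesh category of a component of
$\mu_m(\Gamma)$, and of $\Gamma^m$ when $m\neq2$. This
is~\cite[Corollary 2.7]{bmD}.

\end{document}
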